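\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the law of normalized Brownian functionals\\ up to the first hitting time of an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a Brownian motion $B$ in $\R^d$, stopped at the first time $T$ at which it meets an arbitrary closed set. We show that $|B_T|^2/T$ has mean $d+O(1)$, and that it is a chi-square variable independent of $B_T$, up to an error which vanishes as $d\to\infty$ uniformly in the set. In high dimension, the joint law of the hitting time and the hitting point is therefore an explicit function of the harmonic measure.
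\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion in $\R^d$ started at $0$. A closed set $F\subset\R^d\setminus\{0\}$ is called a \emph{target} if its first hitting time $T$ is finite with positive probability. We write $\P^*$ and $\E^*$ for probability and expectation given $T<\infty$. This paper is about the scale invariant variables
$$Z=\frac{|B_T|}{\sqrt T},\qquad Y=\frac{\sup_{s\le T}|B_s|}{\sqrt T},\qquad A^{(m)}=\frac{1}{T^{1+m/2}}\int_0^T|B_s|^m ds,\quad m>0.$$
For $d=1$ and $F=\{1\}$, Elie, Rosenbaum and Yor \cite{ERY} computed the expectations of $A^{(m)}$ and of its signed version, and proved that these variables have moments of all orders; see also \cite{RY1,RY2}. Their work raises a general question: how much does a Brownian path, rescaled by a hitting time, remember of the set it has hit?

\medskip\noindent Consider first three examples. Let $\chi^2_d$ denote a chi-square variable with $d$ degrees of freedom. If $F=\{y_1\ge1\}$, then $1/T$ is a $\chi^2_1$ variable, independent of the other coordinates, so $Z^2$ is exactly $\chi^2_d$. If $F$ is the unit sphere, $Z$ has the law of $\sup_{s\le1}|B_s|$. If $d\ge3$ and $F$ is a ball shrinking to a point, $Z^2$ converges in law to $\chi^2_{d-2}$. In high dimension these three laws are close to each other.

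\medskip\noindent We prove that this is the case for every target, with no assumption of regularity, boundedness or connectedness, and however small $\P(T<\infty)$ is. Our main theorem says that it remains true given the hitting point:
$$\P^*(T\le t,\ B_T\in dy)\approx\P\big(\chi^2_d\ge|y|^2/t\big)\,\P^*(B_T\in dy).$$
The error is at most $C\sqrt{(\log d)/d}$, and the power of $d$ cannot be improved.

\medskip\noindent Section \ref{sec2} states the results on $Z$, $Y$ and $A^{(m)}$. Section \ref{sec3} contains the main theorem, its relation to earlier work and its proof. The results of Section \ref{sec2} are proved in Appendix \ref{appA}, and auxiliary facts in Appendices \ref{appB}, \ref{appC} and \ref{appD}. The positive constants $c$, $C$, and those in $O(\cdot)$, never depend on $d$ or on $F$.

\section{The normalized functionals}\label{sec2}

\subsection{Expectation and law of the terminal value}

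\begin{theorem}\label{mean}
For every $d\ge1$ and every target,
$$\Big|\E^*\Big[\frac{|B_T|^2}{T}\Big]-d\Big|\le C,\qquad \sup_{u}\big|\P^*(Z^2\le u)-\P(\chi^2_d\le u)\big|\le\frac{C}{\sqrt d}.$$
\end{theorem}

\noindent The first bound is a self-normalized form of Wald's identity $\E|B_T|^2=d\,\E T$, which requires no integrability of $T$.

\medskip\noindent Both bounds have the optimal order. Indeed, take $d\ge3$ and a small ball centered at $y$. Under $\P^*$, the process $|B-y|$ is a Bessel process of dimension $4-d$ until time $T$. The hitting time of $0$ by that process has the law of $|y|^2/\chi^2_{d-2}$, see \cite[Chapter XI]{RevuzYor}. This gives the third example above. Moreover, the distribution functions of $\chi^2_{d-2}$ and $\chi^2_d$ differ by twice the density of $\chi^2_d$, which is of order $d^{-1/2}$ at $u=d$.

\subsection{Gaussian tails and connection with ratio inequalities}

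\begin{theorem}\label{tails}
For every $d\ge1$, every target and every $x\ge0$,
$$\P^*(Y>\sqrt d+x)+\P^*(Z<\sqrt d-x)\le Ce^{-cx^2}.$$
\end{theorem}

\noindent Since $Z\le Y$, both variables are within a bounded distance of $\sqrt d$, with Gaussian tails. For $F=\{1\}\subset\R$, this contains the exponential integrability obtained in \cite{ERY} from Knight's identity.

\medskip\noindent For a general stopping time, the ratio inequalities of \cite{FGSS,Yor} control $\E[\sup_{s\le T}|B_s|^p/T^{q/2}]$ when $q<p$. The law of the iterated logarithm excludes the case $q=p$. Theorem \ref{tails} shows that this endpoint holds for hitting times, in each dimension.

\subsection{Consequences for uniform sampling}

\begin{theorem}\label{func}
Let $m>0$. For every $d\ge1$ and every target,
$$\Big|\frac{m+2}{2d^{m/2}}\,\E^*[A^{(m)}]-1\Big|\le\frac{C_m}{d}.$$
For any sequence of targets $F_d\subset\R^d$, the law under $\P^*$ of
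$$\sqrt d\,\Big(\frac{m+2}{2d^{m/2}}A^{(m)}-1\Big)$$
converges to the centered Gaussian law with variance $m^2(m+2)/(2m+8)$.
\end{theorem}

\noindent Let $U$ be uniform on $[0,1]$ and independent of $B$, and put $\alpha=B_{UT}/\sqrt T$, as in \cite{ERY}. Then $\E^*|\alpha|^m=\E^*[A^{(m)}]$. Hence $|\alpha|^2/d$ is asymptotically uniform on $[0,1]$, whatever the targets.

\subsection{Two limitations}

Theorem \ref{mean} does not extend to stopping times, even with values in $\{1,2\}$. If $T=1$ when $|B_1|^2>d$ and $T=2$ otherwise, then
$$\E[Z^2]-d=\tfrac12\E[(\chi^2_d-d)^+],$$
which is of order $\sqrt d$. Also, the vector $B_T/\sqrt T$ need not be close to a standard Gaussian vector. For $F=\{|y|\ge1,\ y_1\ge|y|/2\}$, its first coordinate is at least $Z/2$.

\section{The law of the hitting time given the hitting point}\label{sec3}

\subsection{The main theorem}

\begin{theorem}\label{main}
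For every $d\ge2$ and every target,
$$\E^*\Big[\sup_u\big|\P^*(Z^2\le u\mid B_T)-\P(\chi^2_d\le u)\big|\Big]\le C\sqrt{\frac{\log d}{d}}.$$
\end{theorem}

\noindent Let $\omega$ be the law of $B_T$ under $\P^*$, that is, the normalized harmonic measure of $F$. Taking $u=|B_T|^2/t$ gives the following formula.

\begin{corollary}\label{caloric}
For every Borel set $E\subset\R^d$ and every $t>0$,
$$\Big|\P^*(T\le t,\ B_T\in E)-\int_E\P\big(\chi^2_d\ge|y|^2/t\big)\,\omega(dy)\Big|\le C\sqrt{\frac{\log d}{d}}.$$
\end{corollary}

\subsection{Comments about Theorem \ref{main}}

\noindent $\bullet$ The law of $(T,B_T)$ is the caloric measure, which solves the heat equation with boundary data on $F$. Corollary \ref{caloric} expresses it through the measure which solves Laplace's equation.

\medskip\noindent $\bullet$ The closest earlier results we know are due to Burkholder \cite{Burk} and Davis \cite{Davis}. They compare $|B_T|$ with $\sqrt{dT}$ in $L^p$ norm, and Davis shows that the two are relatively close when $d$ is large. These are statements about general stopping times. By the examples of Section \ref{sec2}, such statements can give neither the tightness of $Z$ nor its fluctuations. Formulas and asymptotics for the law of $(T,B_T)$ are known for spheres \cite{Wendel,U1}, and for bounded sets at large times \cite{U2}. Bounds for the law of $T$ can be found in \cite{GSC,LL}. We are not aware of an earlier limit law which is uniform over all sets.

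\medskip\noindent $\bullet$ Here is the mechanism of the proof. In logarithmic polar coordinates, weighting the path by $e^{-\lambda T}$ amounts to changing the diffusivity in a convection-diffusion equation. On the scale of the fluctuations of $T$, this change has relative size $d^{-1/2}$. We show that the hitting measure is a bounded holomorphic function of the diffusivity in a much larger neighborhood, of radius $c/\sqrt{\log d}$, whatever the target. So it hardly moves.

\medskip\noindent $\bullet$ Several tools are borrowed. Holomorphic dependence on the coefficients of an elliptic equation is exploited in \cite{GP,Astala}. Ratios of Green functions at complex energy are estimated on spheres in \cite{Denisov}. The $L^p$ energy inequality for complex coefficients with argument of order $\sqrt{p-1}$ is classical, see \cite{LP,CM}. Inequality \eqref{kato} below is a form of Kato's inequality \cite{Kato}. All the versions we need are proved here.

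\subsection{Open questions}

We do not know whether the factor $\sqrt{\log d}$ is necessary in Theorem \ref{main}, nor whether the theorem holds in total variation. We have not tried to find the best constants in Theorem \ref{mean}.

\subsection{Proof of Theorem \ref{main}}

We may assume that $d\ge d_0$, a large absolute constant. Put $n=d-2$. We first work with killing times, and return to hitting times in the last step.

\subsubsection*{Step 1: Killing times on the cylinder}

Identify $y\in\R^d\setminus\{0\}$ with the point $(\log|y|,y/|y|)$ of the cylinder $\R\times\mathbb S^{d-1}$. We call $x$ the first coordinate, write $g'=\partial_xg$, and put $\xi_t=\log|B_t|$. The symbols $\nabla$ and $\Delta$ refer to the cylinder. Thus the generator of $B$ is $(\Delta+n\partial_x)/(2|y|^2)$.

We write $\av g(x)$ for the mean of $g$ over the sphere, and $\int g=\int_\R\av g\,dx$. Densities are taken with respect to this measure. The first nonzero eigenvalue of the sphere is $n+1$, so
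\begin{equation}\label{poinc}
\av{|g-\av g|^2}\le n^{-1}\av{|\nabla g|^2}.
\end{equation}
A function is called \emph{tame} if it is $C^1$ and its gradient decays exponentially as $x\to\pm\infty$. It then has constant limits $g(\pm\infty)$. Finally, set
$$I_g(t)=\int_0^t g(B_s)\frac{ds}{2|B_s|^2}.$$

Let $V\ge0$ be a bounded Borel function with compact support in the cylinder, with $\int V>0$. Let $\tau$ be the first time at which $I_V$ exceeds an independent standard exponential variable. Put $\Phi=\P(\tau<\infty)\in(0,1)$. Until further notice, $\P^*$, $Z$ and $Y$ refer to $\tau$, and no constant depends on $V$.

For a function $f$ on $\R$, define
$$K(f)=\frac n2\int_0^\tau f(\xi_s-\xi_\tau)\frac{ds}{|B_s|^2}.$$
For $r\ge2$, put $f_r(x)=re^{rx}$ and $K_r=K(f_r)$. Then
\begin{equation}\label{KZ}
Z^2=\frac n{K_2},\qquad A^{(m)}=\frac{2n^{m/2}}{m+2}\,K_{m+2}\,K_2^{-1-m/2}.
\end{equation}
Given a random integer $N$ with $|N-\xi_\tau|\le1$, we define $\tilde K(f)$ and $\tilde K_r$ by inserting $\1_{\{\xi_s\le N+2\}}$ in the integral. This truncation has no effect when the overshoot $\mathcal O=\sup_{s\le\tau}\xi_s-\xi_\tau$ is at most $1$. In Appendix \ref{appB} we prove that
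\begin{equation}\label{over}
\P^*(\mathcal O>\ell)\le Cne^{-n\ell/2},\qquad\ell\ge0.
\end{equation}

\subsubsection*{Step 2: Introducing complex hitting measures}

Let $\mathcal Q$ be the set of Borel functions $q:\R\to\mathbb C$ which satisfy $|q|\le n^2/100$, vanish for large $x$, and are bounded by a multiple of $e^x$. We view them as radial functions. The next lemma is proved in Appendix \ref{appC}.

\begin{lemma}\label{ric}
For $q\in\mathcal Q$, the equations
$$\beta'=n\beta+\beta^2-q,\qquad\gamma'=q-n\gamma-\gamma^2$$
have bounded integrable solutions, holomorphic in $q$, with $\beta=0$ for large $x$. Put
$$a=\frac1{n+\beta+\gamma},\qquad\phi_q(x)=\exp\int_{-\infty}^x\gamma.$$
\begin{enumerate}
\item[(i)] Suppose that $|q|\le\theta n^2\varpi$, where $\theta\le1/100$, $0<\varpi\le1$ and $\log\varpi$ is $1$-Lipschitz. Then $|\beta|,|\gamma|\le4\theta n\varpi$ and $|na-1|\le9\theta\varpi$.
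\item[(ii)] Let $f=z_1f_2+z_2f_r$ with $z\in\mathbb C^2$, $|z|\le c$. If $q(x)=n^2f(x-x_0)$ for $x\le x_0$, then $\phi_q(x_0)$ is a number $\Xi(f)$ which depends only on $f$ and $n$, and
$$\Xi(f)=\exp\Big(n\int_{-\infty}^0f-n\int_{-\infty}^0f^2+O(|z|+n|z|^3)\Big).$$
The constants in (ii) may depend on $r$.
\end{enumerate}
\end{lemma}

\noindent We have $\phi_q''+n\phi_q'=q\phi_q$, so $\phi_q(\xi_t)e^{-I_q(t)}$ is a local martingale. The function $\phi_{-|q|}$ lies between two positive constants, hence $\E[e^{I_{|q|}(\infty)}]<\infty$. We can therefore define a complex measure $\mu_q$, holomorphic in $q$, by
$$\int g\,\mu_q=\E\big[g(B_\tau)\,\phi_q(\xi_\tau)\,e^{-I_q(\tau)};\ \tau<\infty\big].$$

\begin{lemma}\label{pde}
The measure $\mu_q$ has density $aVw_q$, where $w_q\in W^{2,2}_{\rm loc}$ is tame, $w_q(-\infty)=1$, and
\begin{equation}\label{strong}
\Delta w_q-Vw_q=(n+2\beta)w_q'.
\end{equation}
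For every tame $g$,
\begin{equation}\label{weak}
\int a\,(\nabla w_q\cdot\nabla g+Vw_qg)=-\int w_q'\,g.
\end{equation}
Moreover, $|w_q(\infty)|\le1$ and $|1-w_q(\infty)|\le3\Phi$.
\end{lemma}

\begin{proof}
The equations for $\beta$ and $\gamma$ give $a'=a(\gamma-\beta)$. Put $\psi=ae^{-nx/2}/\phi_q$, so that $\psi'/\psi=-n/2-\beta$. Then $\psi$ and $e^{nx/2}\phi_q$ are the solutions of $y''=(n^2/4+q)y$ which decay at $+\infty$ and at $-\infty$ respectively, and their Wronskian is $1$.

Let $G=(-\Delta+n^2/4+q)^{-1}$. This operator has a symmetric kernel. By the Feynman-Kac formula, for $g$ bounded with compact support,
$$\E_y\int_0^\infty e^{-I_q}\,dI_g=e^{-nx/2}\,G(e^{nx/2}g)(y),\qquad \E_0\int_0^\infty e^{-I_q}\,dI_g=\int e^{nx/2}\psi\,g.$$
For the second identity, replace $g$ by $\av g$, use the one-dimensional Green function, and let $y\to0$.

Define $u$ by $\E_0\int_0^\tau e^{-I_q}dI_g=\int e^{nx/2}u\,g$. It is locally bounded, by comparison with the case of $-|q|$ without killing. The Markov property at $\tau$ gives $\psi=u+G(Vu)$. Set $w_q=u/\psi$. Then $\mu_q=\phi_qVe^{nx/2}u=aVw_q$, and the equation $\Delta u=(n^2/4+q+V)u$ becomes \eqref{strong}.

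The function $G(Vu)$ belongs to $W^{2,p}$ for all $p\in[2,\infty)$. So it is $C^1$, and bounded together with its gradient. Since $w_q=1-G(Vu)/\psi$, this gives the behavior at $-\infty$. For large $x$, the function $\psi$ is a multiple of $e^{-nx/2}$, and $G(Vu)$ is annihilated by $\Delta-n^2/4$. Expanding it in spherical harmonics shows that $w_q$ is tame.

As $a(n+2\beta)+a'=1$, Equation \eqref{strong} reads $\operatorname{div}(a\nabla w_q)-aVw_q=w_q'$. This is \eqref{weak}. Taking $g=\bar w_q$ and using $\Re a>0$, we get $|w_q(\infty)|\le1$. Taking $g=1$, we get $\int\mu_q=1-w_q(\infty)$.

For the last bound, note that everything above holds with $\zeta q$ in place of $q$ when $|\zeta|<2$, see Appendix \ref{appC}. So $\zeta\mapsto\int\mu_{\zeta q}$ is holomorphic in that disc, has nonnegative real part, and equals $\Phi$ at $0$. By the Herglotz representation, its modulus at $\zeta=1$ is at most $3\Phi$.
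\end{proof}

\noindent For $q=0$ we write $w$ and $\mu$. Then $w/n$ is the occupation density of the killed process for the clock $I_1$. Hence $0\le w\le1$, and $w$ decreases when $V$ increases. Put
$$v=\av w,\qquad \mathsf e=n^{-1}\av{|\nabla w|^2+Vw^2},\qquad J(x)=1-\P(\tau<\infty,\ \xi_\tau<x).$$
Averaging \eqref{strong} over the sphere gives $v-v'/n=J$, that is, $v(x)=\int_0^\infty ne^{-nt}J(x+t)dt$. So $v$ decreases from $1$ to $1-\Phi$. Using also \eqref{poinc}, and \eqref{weak} with $g=w$, we obtain
\begin{equation}\label{real}
J(x+1)\le2v(x),\qquad\av{(w-v)^2}\le\mathsf e,\qquad\int\mathsf e\le\Phi.
\end{equation}

\subsubsection*{Step 3: A bound on the total variation of $\mu_q$}

The following estimate is the heart of the proof. Put $\theta_n=1/(200\sqrt{\log n})$.

\begin{proposition}\label{L1}
Assume that for some $L$,
\begin{equation}\label{H}
V=0\ \text{ on }\{x>L\}\qquad\text{and}\qquad v(L-3)\ge1/n.
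\end{equation}
Then $\int|\mu_q|\le C\Phi$ for every $q\in\mathcal Q$ with $|q|\le\theta_nn^2$.
\end{proposition}

\begin{proof}
Let $0<\delta<1$ and $\rho=(|w_q|^2+\delta)^{1/2}$. Write $\bar w_q\nabla w_q=\rho(\nabla\rho+iP)$, with $P$ a real vector field. Then $R:=|\nabla w_q|^2-|\nabla\rho|^2\ge|P|^2$. For $1\le p\le2$, set
$$D_p=\rho^{p-2}\big(R+(p-1)|\nabla\rho|^2+V|w_q|^2\big).$$

\noindent\emph{An energy inequality.} Take $p=1+1/\log n$ and $g=\bar w_q\rho^{p-2}$ in \eqref{weak}. The real part of the identity is
$$\int\Big(\Re a\;D_p+(2-p)\Im a\;\rho^{p-2}P\cdot\nabla\rho\Big)=\frac{\rho(-\infty)^p-\rho(\infty)^p}{p}\le2|1-w_q(\infty)|.$$
We have $\rho^{p-2}|P\cdot\nabla\rho|\le D_p/(2\sqrt{p-1})$, and $|na-1|\le9\theta_n\le\sqrt{p-1}/2$. So the integrand is at least $D_p/(4n)$, and Lemma \ref{pde} gives
\begin{equation}\label{Dp}
\int D_p\le Cn\Phi.
\end{equation}
This controls $\int V|w_q|^p$. It remains to pass from the exponent $p$ to the exponent $1$, uniformly in $V$. For this we replace $V$ by a bounded function.

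\medskip\noindent\emph{An auxiliary function.} Put $b=n+2\Re\beta$. By Lemma \ref{ric}, $|2\beta|\le n/10$ and $|b'|\le n^2/9$. Consider the diffusion with generator $\Delta+b\partial_x$, subject to two killing rates, $V$ and $n^2-b'$. Let $\sigma$ be the probability that it is killed by $V$ first, as a function of the starting point. Then $0\le\sigma\le1$ and
$$\Delta\sigma+(b\sigma)'=n^2\sigma-V(1-\sigma).$$
Outside the support of $V$, the functions $e^{\pm x}$ are supersolutions. Hence $\sigma$ and its gradient decay exponentially at both ends, and $\sigma\le e^{L-x}$. For tame $g\in W^{2,2}_{\rm loc}$, integration by parts gives
\begin{equation}\label{sig}
n^2\int\sigma g=\int\sigma(\Delta g-bg')+\int V(1-\sigma)g.
\end{equation}
We use this identity three times.

Let $P_x$ be the $x$-component of $P$. Equation \eqref{strong} gives, for any exponent in $[1,2]$,
$$\Delta\rho^p-b(\rho^p)'=pD_p-2p\,\Im\beta\;\rho^{p-1}P_x,\qquad|2\Im\beta\;\rho^{p-1}P_x|\le\rho^{p-2}R+\frac{n^2}{400}\rho^p.$$
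With the exponent $1$, this yields $\Delta\rho-b\rho'\ge V|w_q|^2/\rho-n^2\rho/400$. Taking $g=\rho$ in \eqref{sig} and letting $\delta\to0$, we get
\begin{equation}\label{kato}
\int V|w_q|\le2n^2\int\sigma|w_q|.
\end{equation}

With $p=1+1/\log n$, it yields $\Delta\rho^p-b(\rho^p)'\le4D_p+n^2\rho^p/200$. Take $g=\rho^p$ in \eqref{sig} and let $\delta\to0$. Since \eqref{Dp} also bounds $\int V|w_q|^p$, we get
\begin{equation}\label{sigp}
n\int\sigma|w_q|^p\le C\Phi.
\end{equation}

Finally, for $g=w^2$,
$$\Delta g-bg'=2|\nabla w|^2+2Vw^2+2(n-b)ww'\le3|\nabla w|^2+2Vw^2+\frac{n^2}{100}w^2.$$
So \eqref{sig} and \eqref{real} give $\int\sigma w^2\le C\Phi$, and then
$$\int\sigma v^2\le2\int\sigma w^2+2\int\mathsf e\le C\Phi.$$
If $\Phi\le1/2$, then $v\ge1/2$ everywhere. If $\Phi>1/2$, we use that $v\ge1/n$ on $\{x\le L-3\}$ and that $\int_{\{x>L-3\}}\sigma\le4\le8\Phi$. In both cases $\int\sigma\le Cn^2\Phi$.

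\medskip\noindent\emph{Conclusion.} By H\"older's inequality and \eqref{sigp},
$$n\int\sigma|w_q|\le(C\Phi)^{1/p}(Cn^3\Phi)^{1-1/p}\le C\Phi,$$
because $n^{p-1}=e$. Since $|a|\le2/n$, the result follows from \eqref{kato}.
\end{proof}

\subsubsection*{Step 4: Letting the weight depend on the hitting point}

The normalization by $|B_\tau|^2$ requires a weight $q$ which depends on $\xi_\tau$, and the law of $\xi_\tau$ may be spread over arbitrarily many scales. We handle this by giving each scale its own complex variable. Assume \eqref{H}, and take $N=\lfloor\xi_\tau\rfloor$. For the finitely many possible values $k$ of $N$, put
$$q_k(x)=\tfrac12\theta_nn^2e^{2(x-k-2)}\1_{\{x\le k+2\}}.$$
Then $\sum_kq_k\le0.6\,\theta_nn^2$. Using a regular conditional distribution, define
$$M(\zeta)=\E^*\big[\phi_q(\xi_\tau)e^{-I_q(\tau)}\mid B_\tau\big],\qquad q=\sum_k\zeta_kq_k.$$
Almost surely, $M$ is holomorphic near the closed unit polydisc, and $M(0)=1$. Let $M^\sharp$ be the mean of $|M|$ over the unit torus. Since $\E^*|M(\zeta)|=\Phi^{-1}\int|\mu_q|$, Proposition \ref{L1} gives $\E^*[M^\sharp]\le C$.

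Every Taylor coefficient of $M$ is bounded by $M^\sharp$. So the restriction $M_k$ of $M$ to the $k$-th coordinate axis satisfies
$$|M_k(\lambda)-1|\le2|\lambda|M^\sharp,$$
simultaneously for all $k$ and all $|\lambda|\le1/2$. We may thus choose $k=N$ and $\lambda=4z\theta_n^{-1}e^{2(N+2-\xi_\tau)}$, which are functions of $B_\tau$. With this choice, $\lambda q_k(x)=n^2zf_2(x-\xi_\tau)$ for $x\le N+2$. By Lemma \ref{ric} (ii), for complex $|z|\le c\theta_n$,
\begin{equation}\label{condLT}
\E^*\Big|\,\Xi(zf_2)\,\E^*\big[e^{-nz\tilde K_2}\mid B_\tau\big]-1\Big|\le C|z|/\theta_n.
\end{equation}

\subsubsection*{Step 5: End of the proof of Theorem \ref{main}}

Let $\mathcal N$ be the standard Gaussian distribution function. Esseen's inequality, see \cite[XVI.3]{Feller}, states that for any real variable $W$ and any $t_0>0$,
$$\sup_u|\P(W\le u)-\mathcal N(u)|\le\frac1\pi\int_{-t_0}^{t_0}\big|\E e^{itW}-e^{-t^2/2}\big|\frac{dt}{|t|}+\frac C{t_0}.$$
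Put $W=\sqrt{n/2}\,(K_2-1)$, define $\tilde W$ in the same way from $\tilde K_2$, and set
$$\mathcal D(W)=\E^*\Big[\sup_u\big|\P^*(W\le u\mid B_\tau)-\mathcal N(u)\big|\Big].$$
Take $z=-it/\sqrt{2n}$. Since $\int_{-\infty}^0f_2=\int_{-\infty}^0f_2^2=1$, Lemma \ref{ric} (ii) gives
$$e^{nz}/\Xi(zf_2)=\exp\big(-t^2/2+O((|t|+|t|^3)/\sqrt n)\big).$$
By \eqref{condLT}, for $|t|\le t_0=c\sqrt{n/\log n}$,
$$\E^*\Big|\E^*[e^{it\tilde W}\mid B_\tau]-e^{-t^2/2}\Big|\le C\sqrt{\frac{\log n}n}\,(|t|+|t|^3)\,e^{-t^2/4}.$$
We apply Esseen's inequality given $B_\tau$, take expectations, and use \eqref{over} to replace $\tilde W$ by $W$. This gives
\begin{equation}\label{D}
\mathcal D(W)\le C\sqrt{(\log n)/n}.
\end{equation}

We now remove Assumption \eqref{H}. It holds for large $L$ if $1-\Phi\ge1/n$. Otherwise, choose $L$ with $v(L-3)=1/n$. The potential $V\1_{\{x\le L\}}$ satisfies \eqref{H}. Its killing time differs from $\tau$ only if $\xi$ reaches $L$ before $\tau$. From level $L$, the process $\xi$ never returns to $L-2$ with probability at least $1/2$. So the two times differ with probability at most $2J(L-2)\le4/n$, by \eqref{real}. As $\Phi\ge1/2$, the two conditional laws of $(B_\tau,W)$ are within $C/n$ in total variation. By Lemma \ref{lsc}, \eqref{D} holds for every $V$.

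By Lemmas \ref{approx} and \ref{lsc}, it then holds for every target. Applied to a half-space, it shows that the distribution function of $\sqrt{n/2}\,(n/\chi_d^2-1)$ is within $C\sqrt{(\log n)/n}$ of $\mathcal N$. Since $W=\sqrt{n/2}\,(n/Z^2-1)$ is a monotone function of $Z^2$, Theorem \ref{main} follows. \qed

\appendix
\section*{Appendices}

\section{Proof of Theorems \ref{mean}, \ref{tails} and \ref{func}}\label{appA}

Without conditioning, $\mu_q$ only has to be tested against smooth radial functions. An $L^2$ argument then removes the logarithm. We keep the notation of Steps 1 and 2 above, and do not assume \eqref{H}. Constants may depend on $r=m+2$.

\subsection*{Step 1: A local perturbation bound}

For $k\in\mathbb Z$, put $V_k=V\1_{\{|x-k|\le1\}}$. Let $H_k(y)$ be the probability that Brownian motion started at $y$ is ever killed by the potential $V_k$, and put $\Phi_k=H_k(0)$. The function $H_k$ is superharmonic in $\R^d$, so $\av{H_k}\le\Phi_k$. Put $E_k=\int e^{-2|x-k|}\mathsf e$. We prove in Appendix \ref{appB} that
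\begin{equation}\label{sum}
\sum_k\sqrt{E_k\Phi_k}\le C\Phi.
\end{equation}

\begin{lemma}\label{local}
Let $q\in\mathcal Q$ satisfy $|q|\le\theta n^2e^{-|x-k|}$, with $\theta\le1/100$. Let $\eta\in C^2(\R)$ be supported in $[k-1,k+1]$. Then
$$\Big|\int\eta\,(\mu_q-\mu)\Big|\le C\theta\|\eta\|_{C^2}\sqrt{E_k\Phi_k}.$$
\end{lemma}

\begin{proof}
We may assume that $\eta$ is real and $\|\eta\|_{C^2}=1$. Write $\mathcal E(g)=n^{-1}(|\nabla g|^2+V|g|^2)$ and $u=w_q-w$. Subtracting the two instances of \eqref{weak} with $g=\bar u$ gives
$$\int na\,\mathcal E(u)+\int u'\bar u=-\int(a-1/n)(\nabla w\cdot\nabla\bar u+Vw\bar u).$$
Here $\Re\int u'\bar u=|u(\infty)|^2/2\ge0$ and $|na-1|\le9\theta e^{-|x-k|}$. By the Cauchy-Schwarz inequality, $\int\mathcal E(u)\le C\theta^2E_k$. Therefore
\begin{equation}\label{Ewq}
\int|na-1|^2\,\mathcal E(w_q)\le C\theta^2E_k.
\end{equation}

Let $h(y)=\E_y[\eta(\xi_\tau);\tau<\infty]$. This function is tame, $|h|\le H_k$, $h(-\infty)=\int\eta\mu$ and $h(\infty)=0$. It solves $\Delta h+nh'=V(h-\eta)$. So for tame $g$,
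$$\frac1n\int\big(\nabla h\cdot\nabla g+V(h-\eta)g\big)=\int h'g.$$
The choice $g=h-\eta$ gives
\begin{equation}\label{Eh}
\frac1n\int\big(|\nabla h|^2+V(h-\eta)^2\big)=\int h\,(\eta'-\eta''/n)-\tfrac12h(-\infty)^2\le C\Phi_k.
\end{equation}
Now take $g=w_q$, integrate by parts on the right, and use \eqref{weak} with $g=h$. We obtain
$$\int\eta\,(\mu_q-\mu)=\int(1/n-a)\big(\nabla h\cdot\nabla w_q+V(h-\eta)w_q\big).$$
The lemma follows from \eqref{Ewq}, \eqref{Eh} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection*{Step 2: The Laplace transform}

Fix a smooth $\eta\ge0$ supported in $(-1,1)$, with $\sum_k\eta(\cdot-k)=1$. Given $B$ and $\tau$, let $N=k$ with probability $\eta(\xi_\tau-k)$. Let $f=z_1f_2+z_2f_r$ with $|z|\le c$. For complex $\zeta$ with $|\zeta-k|\le3$, put
$$q_{k,\zeta}(x)=n^2f(x-\zeta)\1_{\{x\le k+2\}}.$$
This function is holomorphic in $\zeta$ and bounded by $C|z|n^2e^{-|x-k|}$. For each path, we apply Cauchy's formula at $\zeta=\xi_\tau$ to $\phi_{q_{k,\zeta}}(\xi_\tau)\exp(-I_{q_{k,\zeta}}(\tau))$. Taking expectations gives
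$$\Xi(f)\,\E\big[e^{-n\tilde K(f)};\ \tau<\infty,\ N=k\big]=\frac1{2\pi i}\oint_{|\zeta-k|=2}\Big(\int\frac{\eta(x-k)}{\zeta-x}\,\mu_{q_{k,\zeta}}\Big)d\zeta.$$
By Lemma \ref{local}, the right hand side is $\int\eta(x-k)\mu+O(|z|\sqrt{E_k\Phi_k})$. We sum over $k$, and use \eqref{sum} and Lemma \ref{ric} (ii). For $|z|\le c$, we get
\begin{equation}\label{LT}
\E^*\big[e^{-nz_1(\tilde K_2-1)-nz_2(\tilde K_r-1)}\big]=\exp\Big(n\int_{-\infty}^0f^2+O(|z|+n|z|^3)\Big).
\end{equation}

Letting $z\to0$ gives $\E^*[\tilde K_r]=1+O(1/n)$. Real values of $z$ give
$$\P^*(|\tilde K_r-1|>t)\le Ce^{-cn\min(t,t^2)},$$
hence $\E^*[(\tilde K_r-1)^2]\le C/n$. The same holds for $\tilde K_2$. Using Taylor's formula, Esseen's inequality with $t_0=c\sqrt n$, and \eqref{over}, we deduce the following.
\begin{enumerate}
\item[(a)] $\P^*(|K_2-1|>t)+\P^*(|K_r-1|>t)\le Ce^{-cnt^2}$ for $0\le t\le1$.
\item[(b)] $|\E^*\Psi(K_2,K_r)-\Psi(1,1)|\le C_\Psi/n$ for $\Psi\in C^2_c(\R^2)$.
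\item[(c)] Fix a nonzero real combination $f$ of $f_2$ and $f_r$. The distribution function of $\sqrt n\,(K(f)-\int_{-\infty}^0f)$ is uniformly within $C_f/\sqrt n$ of that of the centered Gaussian law with variance $2\int_{-\infty}^0f^2$.
\end{enumerate}
These three statements and \eqref{over} are preserved under convergence in law. By Lemma \ref{approx}, they hold for every target in dimension $d\ge d_0$.

\subsection*{Step 3: Tails}

Let $d\ge d_0$ and $1\le x\le\sqrt d$. By (a) and \eqref{KZ},
$$\P^*(|Z-\sqrt d|>x/2)\le Ce^{-cx^2}.$$
We have $Y=Ze^{\mathcal O}$. If $Z\le\sqrt d+x/2$ and $\mathcal O\le x/(4\sqrt d)$, then $Y\le\sqrt d+x$. By \eqref{over}, the second condition fails with probability at most $Cde^{-cx\sqrt d}\le Ce^{-cx^2}$. This proves Theorem \ref{tails} in this range.

Now let $d\ge1$ and $x\ge2\sqrt{\max(d,d_0)}$. Put $D=\lfloor x^2/4\rfloor$. The target $F\times\R^{D-d}$ has the same hitting time as $F$, and its variable $Y_D$ is at least $Y$. Hence
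$$\P^*(Y>x)\le\P^*(Y_D>2\sqrt D)\le Ce^{-cD}.$$
The event $Z<\sqrt d-x$ is empty here. The remaining values of $x$ are covered by changing the constants, so Theorem \ref{tails} is proved.

\subsection*{Step 4: Expectations and limit laws}

For $d<d_0$, the bounds in Theorems \ref{mean} and \ref{func} follow from Theorem \ref{tails}, because $Z\le Y$ and $A^{(m)}\le Y^m$. Let $d\ge d_0$.

By \eqref{KZ}, each of $Z^2/n$ and $rA^{(m)}/(2n^{m/2})$ is a smooth function of $(K_2,K_r)$, equal to $1$ at $(1,1)$. By Theorem \ref{tails}, both are bounded in $L^2(\P^*)$. Apply (b) to a function $\Psi$ which agrees with the given one on $[1/2,3/2]^2$. By (a) and the Cauchy-Schwarz inequality, this replacement changes the expectation by at most $Ce^{-cn}$. So both expectations are $1+O(1/n)$, as required.

Statement (c) with $f=f_2$, applied to $F$ and to a half-space, gives the second bound of Theorem \ref{mean}.

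Finally, by (a), the variable $K_rK_2^{-r/2}-1$ differs from $(K_r-1)-\frac r2(K_2-1)$ by a term of order $1/n$ in probability. We apply (c) to $f=f_r-\frac r2f_2$, for which
$$2\int_{-\infty}^0f^2=2r^2\Big(\frac1{2r}-\frac2{r+2}+\frac14\Big)=\frac{m^2(m+2)}{2m+8}.$$
This completes the proof of Theorem \ref{func}. \qed

\section{Proof of \eqref{sum} and \eqref{over}}\label{appB}

Only the case $q=0$ of Lemma \ref{pde} is used here. By \eqref{strong}, the function $\av{w^2-2ww'/n}$ has derivative $-2\mathsf e$. It is therefore the square of a function $j$ which decreases from $1$ to $1-\Phi>0$, and $\mathsf e=j|j'|$. We have $\av{w^2}(x)=\int_0^\infty ne^{-nt}j(x+t)^2dt\le j(x)^2$. Together with \eqref{real}, this gives
\begin{equation}\label{jv}
v\le j,\qquad j^2\le2\av{w^2}+n^{-2}\av{w'^2}\le2v^2+3\mathsf e.
\end{equation}

\begin{lemma}\label{cap}
We have $\sum_kj(k)\Phi_k\le C\Phi$.
\end{lemma}

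\begin{proof}
The function $H=H_k$ is tame, solves $\Delta H+nH'=-V_k(1-H)$, and satisfies $H\le\min(1,e^{-n(x-k-1)})$. Multiplying its equation by $1-H$ gives $n^{-1}\int|\nabla H|^2\le\Phi_k$.

The Wronskian $\mathcal W=\av{Hw+(H'w-Hw')/n}$ vanishes at $+\infty$. Its derivative is
$$\mathcal W'=-\av{\mu\,(H+(1-H)\1_{\{|x-k|\le1\}})}.$$
Hence, on $[k-2,k-1]$,
$$\mathcal W\le s_k:=\int_{\{x\ge k-2\}}\min(1,e^{-n(x-k-1)})\,\mu,\qquad\text{and}\qquad\sum_ks_k\le C\Phi.$$
On this interval $\av H=\Phi_k$ and $\av{H'}=0$, by the mean value property. We write each of the three terms of $\mathcal W$ as a product of means plus a covariance. By \eqref{poinc},
$$\mathcal W\ge\Phi_k(v-v'/n)-3\big(\mathsf e\;n^{-1}\av{|\nabla H|^2}\big)^{1/2}.$$
Put $\varepsilon_k=\int_{k-2}^{k-1}\mathsf e$ and $v_k=v(k-1)$. Integrating over $[k-2,k-1]$ and using $v'\le0$, we get $\Phi_kv_k\le s_k+3\sqrt{\Phi_k\varepsilon_k}$. Thus
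\begin{equation}\label{capk}
\Phi_kv_k\le2s_k+9\varepsilon_k/v_k.
\end{equation}

Put $\delta_k=j(k-2)-j(k)$, so that $\sum_k\delta_k=2\Phi$. If $\delta_k\ge j(k)/10$, then $j(k)\Phi_k\le10\delta_k$. Suppose instead that $\delta_k<j(k)/10$. Integrating \eqref{jv} over $[k-1,k]$ gives
$$j(k)^2\le2v_k^2+\tfrac32\big(j(k-1)^2-j(k)^2\big),$$
so $v_k\ge j(k)/2$. Also $\varepsilon_k\le2j(k)\delta_k$. By \eqref{capk}, $j(k)\Phi_k\le C(s_k+\delta_k)$. It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of \eqref{sum}]
Put $\lambda_k=\sup_xe^{-|x-k|}j(x)$ and $\kappa_k=\int e^{-|x-k|}|j'|$. Then $\sum_k\kappa_k\le C\Phi$. Since $\mathsf e=j|j'|$, we have $E_k\le\lambda_k\kappa_k$. Since $j$ decreases, we have $\lambda_k\le j(k)+\kappa_k$. As $\Phi_k\le1$,
$$\sqrt{E_k\Phi_k}\le\kappa_k+\lambda_k\Phi_k\le2\kappa_k+j(k)\Phi_k.$$
We conclude with Lemma \ref{cap}.
\end{proof}

\begin{proof}[Proof of \eqref{over}]
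We may assume that $\epsilon=e^{-n\ell/2}\le1/2$, so that $\ell>1/n$. Split $[k,k+1)$ into $n$ intervals $[x-1/n,x)$. Suppose that $\xi_\tau$ lies in one of them and $\mathcal O>\ell$. Then the path reaches the level $x+\ell-1/n$, and is later killed by $V\1_{[k,x]}$.

The probability of being killed by this potential is harmonic beyond the level $x$, tends to $0$ at infinity, and is at most $H_k$. So its mean at the level $x+\ell-1/n$ is at most $e^{1-n\ell}\Phi_k$. The first point of $B$ at that level is uniformly distributed. Summing over the $n$ intervals, we get
$$\P(\tau<\infty,\ \mathcal O>\ell,\ k\le\xi_\tau<k+1)\le3n\epsilon^2\Phi_k.$$
By Lemma \ref{cap}, the integers $k$ with $j(k)\ge\epsilon$ contribute at most $Cn\epsilon\Phi$.

If there is a first $k_0$ with $j(k_0)<\epsilon$, then $\Phi\ge1/2$. The index $k_0$ contributes at most $3n\epsilon^2$. The larger indices contribute at most $J(k_0+1)\le2j(k_0)\le2\epsilon$ in total, by \eqref{real} and \eqref{jv}. Dividing by $\Phi$ gives \eqref{over}.
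\end{proof}

\section{Proof of Lemma \ref{ric}}\label{appC}

We allow $\theta\le1/50$ in the construction, so that it also covers $\zeta q$ for $q\in\mathcal Q$ and $|\zeta|<2$. Consider the equations
$$\beta(x)=\int_0^\infty e^{-nt}(q-\beta^2)(x+t)\,dt,\qquad\gamma(x)=\int_0^\infty e^{-nt}(q-\gamma^2)(x-t)\,dt.$$
Suppose that $|q|\le\theta n^2\varpi$. We have $\int_0^\infty e^{-nt}\varpi(x\pm t)dt\le2\varpi(x)/n$. So each right hand side maps the set of functions bounded by $4\theta n\varpi$ into itself. It is a contraction there for the uniform norm, with ratio at most $8\theta$.

The iterates started from $0$ do not depend on $\theta$ or $\varpi$. They converge to solutions which satisfy these bounds and are holomorphic in $q$. The bound on $a$ follows, and $\beta$ vanishes to the right of the support of $q$. Every $q\in\mathcal Q$ admits a weight $\varpi=\min(1,\Lambda e^{-|x|})$ for some $\Lambda$, so $\beta$ and $\gamma$ are integrable. This proves everything except (ii).

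For (ii), take $x_0=0$. On $(-\infty,0]$, the function $\gamma$ depends only on the restriction of $q$ to that half-line, and $|\gamma|\le Cn|z|e^x$. Inserting this bound in the integral equation gives
$$\gamma=nf+O\big((|z|+n|z|^2)e^x\big).$$
Integrating the differential equation gives
$$n\int_{-\infty}^0\gamma=n^2\int_{-\infty}^0f-\int_{-\infty}^0\gamma^2-\gamma(0).$$
The expansion of $\Xi(f)$ follows from these two formulas. \qed

\section{From killing times to hitting times}\label{appD}

\begin{lemma}\label{approx}
Let $d\ge3$ and let $F$ be a target. There are killing times $\tau_i$ as in Step 1 which converge to $T$ in probability in $[0,\infty)\cup\{\infty\}$, where $\infty$ is an isolated point. In particular, the laws of $(B_{\tau_i},K_2,K_r,\mathcal O)$ given $\tau_i<\infty$ converge to the corresponding law for $T$.
\end{lemma}

\begin{proof}
We use three approximations, each of which converges almost surely in this topology. First, replace $F$ by its intersection with a large closed ball. Second, replace a compact set $F$ by a small open neighborhood $F^\delta$. A path which misses $F$ also misses $F^\delta$ for small $\delta$, by transience. Third, use the potential $\Lambda\1_{F^\delta}$ and let $\Lambda\to\infty$. A diagonal sequence gives the first claim. The second follows because the functionals are continuous in the terminal time as long as $B\ne0$ at that time.
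\end{proof}

\begin{lemma}\label{lsc}
For a random pair $(X,W)$ in $\R^d\times\R$, put
$$\mathcal D=\E\Big[\sup_u\big|\P(W\le u\mid X)-\mathcal N(u)\big|\Big].$$
As a function of the law of $(X,W)$, the quantity $\mathcal D$ is Lipschitz for total variation and lower semicontinuous for weak convergence.
\end{lemma}

\begin{proof}
Put $g_\delta(t,u)=\delta^{-1}\int_u^{u+\delta}(\1_{\{t\le s\}}-\mathcal N(s))\,ds$. This function is continuous and bounded by $1$. The supremum in $\mathcal D$ can be restricted to rational $u$, and $g_\delta(t,u)\to\1_{\{t\le u\}}-\mathcal N(u)$ as $\delta\to0$. Hence
$$\mathcal D=\sup\E\big[\epsilon(X)\,g_\delta(W,u(X))\big],$$
where the supremum is over $\delta>0$ and Borel functions $u$ and $\epsilon$ with $|\epsilon|\le1$. By Lusin's theorem, $u$ and $\epsilon$ can be taken continuous. So $\mathcal D$ is a supremum of expectations of continuous functions bounded by $1$, which gives both claims.
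\end{proof}

\end{document}
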